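# The Diophantine and Gröbner Tests for Group Isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the degree at which linear equations over the integers decide isomorphism of finite groups. There are nonisomorphic metabelian groups of order $n$ that pass this test up to degree $c\log n$, even when it is combined with semidefinite programming. For the same groups, every polynomial calculus proof of nonisomorphism, over every field, has degree at least $c\log n$ and uses $n^{c\log n}$ monomials. These bounds are best possible apart from the constant.

## 0. Introduction and statement of main results

Let $G$ and $H$ be groups of order $n$, given by their multiplication tables. Their isomorphisms are the solutions of a system of polynomial equations. One may try to refute this system by linearizing it and solving over $\mathbf Z$, or by a Gröbner basis computation. At any fixed degree both tests run in polynomial time.

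Berkholz and Grohe [BG] proved that neither test decides isomorphism of graphs. To our knowledge the corresponding question for groups has remained open. We settle it here.

A *partial isomorphism* is the graph $\pi\subseteq G\times H$ of an injective partial map such that
$$gg'=g''\iff hh'=h''$$
for all $(g,h),(g',h'),(g'',h'')\in\pi$. Let $\operatorname{Iso}(G,H)$ consist of the following polynomials in variables $x_{g,h}$:
$$\sum_h x_{g,h}-1,\qquad \sum_g x_{g,h}-1,\qquad x_{g,h}^2-x_{g,h},\qquad \prod_{(g,h)\in\pi}x_{g,h}.$$
Here $\pi$ runs over the sets of at most three pairs that are not partial isomorphisms. The same definition applies to graphs, whose partial isomorphisms preserve adjacency and nonadjacency.

**Definition 0.1.** Let $R$ be a nonzero commutative ring. An *$R$-design of degree $\ell$* is a linear form $D$ on the polynomials over $R$ of degree at most $\ell$ such that $D(1)=1$ and $D(\mu f)=0$ whenever $\mu$ is a monomial, $f\in\operatorname{Iso}(G,H)$, and $\deg \mu f\le\ell$.

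A real design is *positive* if $D(\mu)\ge0$ for all monomials $\mu$ in its domain, and $D(f^2)\ge0$ for all polynomials $f$ of degree at most $\ell/2$.

The *Diophantine test* asks whether a $\mathbf Z$-design exists. The semidefinite test asks for a positive design.

Gröbner basis computations are modelled by the *polynomial calculus* [CEI]. A refutation over a field is a sequence of polynomials ending in $1$. Each term is a member of $\operatorname{Iso}(G,H)$, a linear combination of earlier terms, or a variable times an earlier term. Its degree is the largest degree of a term.

**Theorem 0.2 (Lower bound).** *There is a constant $c>0$ with the following property. For every $\ell\ge3$ there are nonisomorphic metabelian groups $G,H$ of the same order $n$, with $c\log n\le\ell\le\log n$, such that:*

(1) *$\operatorname{Iso}(G,H)$ has a $\mathbf Z$-design $D$ and a positive design $D^+$, both of degree $\ell$, and $D$ vanishes on every monomial on which $D^+$ vanishes.*

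(2) *Over every field, every refutation of $\operatorname{Iso}(G,H)$ has degree greater than $\ell$ and contains at least $n^{c\log n}$ distinct monomials.*

The last clause of (1) defeats a stronger test. In that test one first discards the monomials that the semidefinite program forces to vanish, and then solves over $\mathbf Z$.

The classical method of enumerating the images of a generating set [M] shows that Theorem 0.2 is sharp.

**Proposition 0.3 (Upper bound).** *Let $G,H$ be nonisomorphic groups of order $n$. There is no design of degree $\lfloor\log n\rfloor+2$ over any nonzero commutative ring. Over every field there is a refutation of at most this degree with $n^{O(\log n)}$ distinct monomials.*

The closest earlier results concern the Weisfeiler–Leman algorithm. Brachter and Schweitzer [BS] asked whether it identifies all finite groups in bounded dimension. Two recent preprints show that it does not. A tight bound is given in [W1], which also studies proof size for a graph encoding. In [W2, §8], complements over small subspaces are extended with the help of dimension expanders. Our §2 uses that same mechanism.

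For graph isomorphism, the semidefinite test and the real polynomial calculus are no stronger than Weisfeiler–Leman, up to a constant factor in the degree [AF]. This is false over the integers and in positive characteristic: the Diophantine test distinguishes the Cai–Fürer–Immerman graphs and all their variants modulo primes [BG]. What is new in Theorem 0.2 is thus the integral design, and a single pair of groups that is hard in every characteristic. The lower bounds for tensors in [GGPS] concern a different system, whose variables are matrix entries.

Away from one characteristic, the groups may be taken to be $p$-groups.

**Theorem 0.4.** *There is a constant $c>0$ with the following property. For every odd prime $p$ and every $\ell\ge3$ there are nonisomorphic groups of class two, exponent $p$, and order $n$, with $c\log_p n\le\ell$, such that every refutation over a field of characteristic different from $p$ has degree greater than $\ell$ and at least $n^{c\log_p n}$ distinct monomials.*

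We also obtain hard examples among strongly regular graphs.

**Corollary 0.5.** *For every $\ell\ge3$ there are nonisomorphic strongly regular graphs on $2^{O(\ell)}$ vertices that satisfy* (1) *of Theorem 0.2 and have no refutation of degree at most $\ell$ over any field.*

Section 1 turns affine families of partial isomorphisms into lower bounds. Section 2 constructs such families for $p$-groups. In §3 we combine the primes $3$ and $5$ and prove the results above. Logarithms without a subscript are to base $2$, and all modules are finite dimensional.

## 1. Affine families of partial isomorphisms

In this section $G,H$ are two groups or two graphs. We adapt the argument for binomial systems due to Buss, Grigoriev, Impagliazzo, and Pitassi [BGIP], and its semidefinite form due to Grigoriev [G].

A *weight* is a monotone, subadditive real function $w$ on the subsets of $G\sqcup H$, with $w(\emptyset)=0$ and $w(\{z\})\le1$ for every $z$.

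**Definition 1.1.** A *$p$-atlas of width $b$* consists of a weight $w$ and the following data.

(1) For every $S$ with $w(S)\le b$, a nonempty finite affine space $\Sigma_S$ over $\mathbf F_p$.

(2) For $S\subseteq S'$, a surjective affine restriction map $\Sigma_{S'}\to\Sigma_S$. These maps are compatible with composition.

(3) For every $z$, a map $\sigma\mapsto\sigma(z)$ on $\Sigma_{\{z\}}$, with values in $H$ if $z\in G$ and in $G$ if $z\in H$.

We require that, for every $\sigma\in\Sigma_S$, the pairs $(g,\sigma(g))$ with $g\in S\cap G$ and $(\sigma(h),h)$ with $h\in S\cap H$ together form a partial isomorphism.

For a monomial $\mu=\prod x_{g_i,h_i}$, let $S(\mu)$ be the set of the $g_i$, and put $w(\mu)=w(S(\mu))$. Then $w(\mu)\le\deg\mu$. If $w(\mu)\le b$, let $\hat\mu$ be the indicator function on $\Sigma_{S(\mu)}$ of the conditions $\sigma(g_i)=h_i$.

A variable $x$ is *dead* if $\hat x=0$. A monomial is *dead* if it contains a dead variable, and *live* otherwise.

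**Proposition 1.2.** *Suppose that $\ell\ge3$ and that there is a $p$-atlas of width $3(\ell+1)$.*

(1) *Over a field of characteristic different from $p$, every refutation contains a live monomial of weight greater than $\ell$.*

(2) *There is a positive design of degree $\ell$ whose values on monomials lie in $\mathbf Z[1/p]$.*

*Proof.* Extend the field $K$ so that it contains a primitive $p$th root of unity $\zeta$. Consider the affine functions $\alpha:\Sigma_S\to\mathbf F_p$ with $w(S)\le\ell+1$. Call two of them, defined on $\Sigma_S$ and $\Sigma_{S'}$, *equivalent* if their pullbacks to $\Sigma_{S\cup S'}$ agree. This relation is transitive: pull three functions back to $\Sigma_{S\cup S'\cup S''}$ and use the surjectivity of restriction.

Let $L$ be the $K$-space generated by the equivalence classes $[\alpha]$, subject to
$$[\alpha+a]=\zeta^a[\alpha]\qquad(a\in\mathbf F_p).$$
Addition of constants acts freely on the classes. So one class from each orbit gives a basis of $L$, which we choose to contain $[0]$.

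The functions $\zeta^\alpha$, with $\alpha$ taken modulo constants, form a basis of the functions $\Sigma_S\to K$. Hence $\zeta^\alpha\mapsto[\alpha]$ defines linear maps
$$\iota_S:K^{\Sigma_S}\longrightarrow L,$$
and these commute with pullback.

Let $\mathcal P_j$ be the span of the dead monomials and the monomials of weight at most $j$. Define $\rho:\mathcal P_{\ell+1}\to L$ by $\rho(\mu)=\iota_{S(\mu)}(\hat\mu)$ if $w(\mu)\le\ell+1$, and by $\rho(\mu)=0$ if $\mu$ is dead. The two rules agree where both apply. Also $\rho(1)=[0]\ne0$.

We claim that $\rho$ kills $\operatorname{Iso}(G,H)$. For the first, third, and fourth kinds of polynomial this is immediate from Definition 1.1. For the second, note that on $\Sigma_{\{g,h\}}$ the conditions $\sigma(g)=h$ and $\sigma(h)=g$ are equivalent. Thus $\rho(x_{g,h})$ is the image under $\iota_{\{h\}}$ of the indicator of $\sigma(h)=g$. Summing over $g$ gives $\rho(1)$.

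Now let $L'\subseteq L$ be spanned by the classes having a representative with $w(S)\le\ell$. For an affine function $\beta$ on $\Sigma_{\{g\}}$, the rule $[\alpha]\mapsto[\alpha+\beta]$ on such representatives respects equivalence and addition of constants. It therefore defines a linear map $L'\to L$. Expanding $\hat x$ in the functions $\zeta^\beta$, we get for each variable $x$ a linear map $\lambda_x:L'\to L$ with
$$\rho(xf)=\lambda_x\rho(f)\qquad(f\in\mathcal P_\ell).\tag{$*$}$$

If all terms of a refutation lay in $\mathcal P_\ell$, then by induction $\rho$ would kill each of them, including $1$. This proves (1).

For (2), take $K=\mathbf C$, and let $D(f)$ be the coefficient of $[0]$ in $\rho(f)$. By $(*)$ this is a design of degree $\ell$. The average of $\zeta^\alpha$ is zero unless $\alpha$ is constant, so $D(\mu)$ is the average of $\hat\mu$. It is therefore a nonnegative element of $\mathbf Z[1/p]$.

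Give $L$ the Hermitian inner product for which our basis is orthonormal. For monomials $\mu,\nu$ of degree at most $\ell/2$, orthogonality of characters on $\Sigma_{S(\mu)\cup S(\nu)}$ gives
$$D(\mu\nu)=\langle\rho(\mu),\rho(\nu)\rangle.$$
Hence $D(f^2)=\|\rho(f)\|^2\ge0$ for real $f$ of degree at most $\ell/2$. ∎

## 2. Locally split extensions

In this section we construct a nonsplit extension whose splittings over small submodules fit together as in Definition 1.1. Fix an odd prime $p$ and an integer $k\ge1$. Put $F=\mathbf F_p$ and $m=24k$.

A *module* will mean a graded space $X=X_1\oplus X_2$ with eight linear maps $a_1,\dots,a_8:X_1\to X_2$. Thus it is a representation of the Kronecker quiver with eight arrows. Homomorphisms and submodules respect the grading. Put
$$\delta(X)=\dim X_2-\dim X_1,$$
and call $X$ *small* if $\dim X\le 6k=m/4$.

The first lemma is the usual counting argument for dimension expanders. Their interpretation as quiver representations is developed in [R].

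**Lemma 2.1.** *There is a module $V$ with $V_1=V_2=F^m$ such that:*

(1) *every small submodule $U$ satisfies $\dim U\le3\delta(U)$;*

(2) *every nonzero small quotient $X$ satisfies $\delta(X)<0$.*

*Proof.* Choose the $a_i$ independently and uniformly. For $1\le j\le m/4$, there are at most $p^{3jm}$ pairs of subspaces $Y,Z\subseteq F^m$ of dimensions $j,2j$. The probability that $a_iY\subseteq Z$ for all $i$ is
$$p^{-8j(m-2j)}\le p^{-4jm}.$$
So the probability that this happens for some pair is at most $\sum_{j\ge1}p^{-jm}<1/2$. The same holds for the transposes of the $a_i$. Choose the maps so that neither event occurs.

A small submodule then has $\dim U_2\ge2\dim U_1$, which is (1). Dually, a small quotient has $\dim X_1\ge2\dim X_2$, which gives (2). ∎

**Lemma 2.2.** *There is a nonsplit extension*
$$0\longrightarrow W\longrightarrow E\overset{\pi}{\longrightarrow}V\longrightarrow0$$
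*with $\dim W\le72m$, such that $\operatorname{Ext}^1(X,W)=0$ whenever $\operatorname{Hom}(V,X)=0$.*

*Proof.* We use three standard facts about the Auslander–Reiten translation $\tau$ over a hereditary algebra [ASS, IV.2].

- $\operatorname{Ext}^1(X,W)$ is dual to $\operatorname{Hom}(\tau^{-1}W,X)$.
- $\tau^{-1}\tau V$ is the sum $V'$ of the nonprojective indecomposable summands of $V$.
- If $0\to P^1\to P^0\to V\to0$ is a minimal projective resolution, then $\tau V$ embeds in $\nu P^1$. Here the Nakayama functor $\nu$ takes the projective cover of a simple module to its injective hull.

Put $W=\tau V$. Then $\operatorname{Ext}^1(X,W)$ is dual to $\operatorname{Hom}(V',X)$, which proves the vanishing assertion.

The indecomposable projectives have dimension vectors $(1,8)$ and $(0,1)$. Since $\delta(V)=0$, we have $V'\neq0$. Hence $\operatorname{Ext}^1(V,W)\ne0$, and a nonsplit extension exists.

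Finally, $P^1$ lies in the radical of $P^0$, so it is a sum of at most $8m$ copies of the projective $(0,1)$. The corresponding injective has dimension vector $(8,1)$. Thus $\dim W\le72m$. ∎

A *splitting over* a submodule $U\subseteq V$ is a homomorphism $\sigma:U\to E$ such that $\pi\sigma$ is the inclusion. If there is one, the splittings form an affine space under $\operatorname{Hom}(U,W)$.

**Lemma 2.3.** *For the submodules $U\subseteq V$ of dimension at most $k$, there are nonempty affine spaces $\Sigma(U)$ of splittings over $U$ such that restriction maps $\Sigma(U')$ onto $\Sigma(U)$ whenever $U\subseteq U'$.*

*Proof.* By Lemma 2.1, no nonzero small module is both a submodule and a quotient of $V$. So $\operatorname{Hom}(V,C)=0$ for every small submodule $C$. By Lemma 2.2, splittings over $C$ exist.

For each $U$ of dimension at most $k$, choose a small submodule $C(U)\supseteq U$ with $\delta(C(U))$ least possible. Then
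$$\dim C(U)\le3\delta(C(U))\le3\delta(U)\le3k.$$

Let $C$ be any small submodule containing $C(U)$. By minimality, every submodule of $C/C(U)$ has $\delta\ge0$. Lemma 2.1(2) now gives $\operatorname{Hom}(V,C/C(U))=0$, and hence $\operatorname{Ext}^1(C/C(U),W)=0$. Therefore
$$\operatorname{Hom}(C,W)\longrightarrow\operatorname{Hom}(C(U),W)$$
is onto, and every splitting over $C(U)$ extends to $C$.

Let $\Sigma(U)$ consist of the restrictions to $U$ of the splittings over $C(U)$. If $U\subseteq U'$, then $C=C(U)+C(U')$ is small. The sets $\Sigma(U)$ and $\Sigma(U')$ are thus the restrictions of the full set of splittings over $C$ to $U$ and to $U'$. The assertion follows. ∎

We now pass to groups. Let $I_1$ be the module $F\oplus0$. Let $I_2$ be $F^8\oplus F$, with $a_i$ the $i$th coordinate. Taking the component of degree $j$ gives
$$\operatorname{Hom}(V,I_j)\cong\operatorname{Hom}_F(V_j,F)\qquad(j=1,2).\tag{$**$}$$
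Put
$$N=I_1^m\oplus I_2^m,\qquad M_0=V\oplus W\oplus N,\qquad M_1=E\oplus N.$$
Here the subscripts on $M$ are labels and not degrees. The two modules have the same dimension, which is at most $84m$. Each has a projection to $V$ and a projection to $N$.

Extend the $a_i$ by zero in degree two. The additive group $T=F^8$ acts on any module, with $t$ acting as $1+\sum t_ia_i$. Define
$$P_0=M_0\rtimes T,\qquad P_1=M_1\rtimes T.$$
These groups have class two and are generated by elements of odd order $p$. So they have exponent $p$.

**Proposition 2.4.** *The groups $P_0$ and $P_1$ are not isomorphic.*

*Proof.* For $t\ne0$, the map $\sum t_ia_i$ has rank $m>8$ on $N$. Thus $M_i$ is exactly the set of elements of $P_i$ with at most $p^8$ conjugates. It follows that $\dim\operatorname{End}_T(M_i)$ is an invariant of the group $P_i$.

Put $Y=W\oplus N$. The sequence $0\to Y\to M_1\to V\to0$ does not split over $T$. Indeed, the degree-preserving part of a $T$-splitting, followed by projection to $E$, would split the extension of Lemma 2.2.

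Write $[X,X']=\dim\operatorname{Hom}_T(X,X')$. Left exactness gives
$$[M_1,M_1]\le[V,M_1]+[Y,M_1]<[V,V]+[V,Y]+[Y,V]+[Y,Y]=[M_0,M_0].$$
The middle inequality is strict because the identity of $V$ does not lift to $M_1$. ∎

## 3. Groups with atlases at two primes

A $p$-atlas gives no information in characteristic $p$. We therefore construct one pair of groups with both a $3$-atlas and a $5$-atlas.

The use of two primes, the underlying "or" construction, and the passage from coprime denominators to an integral solution come from [BG]. Moving a piece from one direct factor to another, so that nonisomorphic groups agree at each prime separately, also occurs in Minami's example in [MP].

Fix $\ell\ge3$. Put $k=60(\ell+1)$ and $m=24k$. Let $A_0,A_1$ be the groups $P_0,P_1$ for $p=3$, and let $B_0,B_1$ be those for $p=5$. Each has an involutory automorphism that acts as $-1$ on its module and trivially on $T$. Let $\varepsilon$ act in this way on both factors of $A_i\times B_j$, and put
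$$X_{ij}=(A_i\times B_j)\rtimes\langle\varepsilon\rangle,\qquad
G=X_{00}\times X_{11},\qquad H=X_{10}\times X_{01}.$$

The modules generate an abelian normal subgroup with abelian quotient, so $G$ and $H$ are metabelian. Their common order satisfies
$$2^m\le n\le4\cdot15^{168m+16}.$$
Thus $\ell\le\log n=O(\ell)$.

**Lemma 3.1.** *The groups $G$ and $H$ are not isomorphic.*

*Proof.* We first show that $X_{ij}$ is directly indecomposable. Write
$$X_{ij}=M\rtimes(T'\times\langle\varepsilon\rangle),$$
where $M$ is the product of the two modules and $T'$ is the product of the two groups $T$.

The order of $X_{ij}$ is twice an odd number. In a decomposition into two direct factors, one factor $Y$ therefore has odd order and the other contains $\varepsilon$. The centralizer of $\varepsilon$ is $T'\times\langle\varepsilon\rangle$, so $Y\le T'$. Since $Y$ is normal, $[Y,M]\le Y\cap M=1$. But $T'$ acts faithfully on $M$, so $Y=1$.

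By Proposition 2.4, $X_{00}$ differs from $X_{10}$ in its Sylow $3$-subgroup, and from $X_{01}$ in its Sylow $5$-subgroup. The Krull–Remak–Schmidt theorem finishes the proof. ∎

**Lemma 3.2.** *For $p=3$ and for $p=5$, there is a $p$-atlas of width $3(\ell+1)$ between $G$ and $H$.*

*Proof.* For $p=3$, match $X_{00}$ with $X_{10}$ and $X_{11}$ with $X_{01}$. For $p=5$, match $X_{00}$ with $X_{01}$ and $X_{11}$ with $X_{10}$.

In either case, each matched pair consists of $M_0\rtimes Q$ and $M_1\rtimes Q$, in some order. Here $M_0,M_1$ are the modules for the prime $p$. The group $Q$ is the same in the two members of the pair, and it acts through $T\times\{\pm1\}$.

A splitting $\sigma$ over $U\subseteq V$ commutes with this action. It therefore gives an isomorphism of subgroups
$$(U\oplus W\oplus N)\rtimes Q\longrightarrow(\pi^{-1}U\oplus N)\rtimes Q,\qquad
((u,y,z),q)\longmapsto((\sigma u+y,z),q).$$
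Use this map on the first matched pair, and the inverse of the corresponding map on the second.

Each element of $G$ or $H$ has two components in $V$ and two in $N$, one of each from each direct factor. We have obtained an isomorphism between the subgroups of $G$ and $H$ whose $V$-components lie in $U$. It preserves $N$-components and is compatible with restriction of $\sigma$.

For $S\subseteq G\sqcup H$, let $U_S$ be the submodule generated by the $V$-components of the elements of $S$. A single vector lies in a submodule of dimension at most $10$. Hence
$$w(S)=\tfrac1{20}\dim U_S$$
is a weight. The condition $w(S)\le3(\ell+1)$ says that $\dim U_S\le k$. By Lemma 2.3, the spaces $\Sigma_S=\Sigma(U_S)$, with the isomorphisms above and their inverses, form an atlas. ∎

*Proof of Theorem 0.2.* Proposition 1.2 and Lemma 3.2 give positive designs $D_3,D_5$ of degree $\ell$. Their values on monomials lie in $\mathbf Z[1/3]$ and $\mathbf Z[1/5]$, respectively.

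Choose $e$ so that $3^eD_3$ and $5^eD_5$ are integral on monomials. Choose integers $a,b$ with $a3^e+b5^e=1$. Then
$$D=a3^eD_3+b5^eD_5,\qquad D^+=\tfrac12(D_3+D_5)$$
are a $\mathbf Z$-design and a positive design. If $D^+(\mu)=0$, then $D_3(\mu)=D_5(\mu)=0$, and so $D(\mu)=0$. This proves (1).

For (2), fix a refutation over any field. Choose $p\in\{3,5\}$ different from the characteristic, and use the $p$-atlas. Proposition 1.2 shows that the refutation has degree greater than $\ell$.

To count its monomials, let $\Theta=\operatorname{Hom}(V,N)^2$. An element $\theta=(\theta_1,\theta_2)$ acts on $G$ by adding $\theta_j(v)$ to the $N$-component of the $j$th factor, where $v$ is the $V$-component of that factor. This is an automorphism of $G$, and it preserves $V$-components.

The substitution $x_{g,h}\mapsto x_{\theta g,h}$ therefore preserves weights and takes refutations to refutations. By Proposition 1.2, for every $\theta$ our refutation contains a monomial $\mu$ such that $w(\mu)>\ell$ and $\theta\mu$ is live.

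Fix $\mu$ with $w(\mu)>\ell$, and choose $\theta$ uniformly. By $(**)$, this amounts to choosing four independent uniform linear maps to $F^m$, two on $V_1$ and two on $V_2$.

If $x_{\theta g,h}$ is not dead, then $\theta g$ and $h$ have the same $N$-components. So the requirement that $\theta\mu$ be live prescribes each of the four maps on the span of the corresponding homogeneous components of the elements of $S(\mu)$. Let $s$ be the sum of the dimensions of these four spans. Then
$$9s\ge\dim U_{S(\mu)}>20\ell.$$
The probability that $\theta\mu$ is live is therefore at most $p^{-ms}\le p^{-2m\ell}$.

It follows that the refutation contains at least $p^{2m\ell}$ distinct monomials. Both $m$ and $\ell$ are bounded below by a constant multiple of $\log n$, and (2) follows. ∎

*Proof of Theorem 0.4.* Use $P_0,P_1$ for the given prime, with the same $k$ and $m$. They are nonisomorphic by Proposition 2.4, and their order is at most $p^{84m+8}$.

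The construction of Lemma 3.2 applies with a single matched pair and $Q=T$. So does the preceding count, with $\Theta=\operatorname{Hom}(V,N)$. Every refutation in characteristic different from $p$ thus has degree greater than $\ell$ and at least $p^{2m\ell}$ monomials. ∎

*Proof of Corollary 0.5.* The Latin square graph of a group $G$ has vertex set $G\times G$. Two distinct pairs are adjacent if they have the same first entry, the same second entry, or the same product. This graph is strongly regular. For groups of order greater than four, it determines the group up to isomorphism [BCPS, Proposition 2.4 and Theorem 2.5].

Take the groups $G,H$ constructed with $2\ell+1$ in place of $\ell$. For a set $S$ of vertices, let $\tilde S$ be the set of their entries. Give $S$ the weight $w(\tilde S)/2$ and the space $\Sigma_{\tilde S}$.

The isomorphisms of subgroups in Lemma 3.2, applied to both entries, are partial isomorphisms of the graphs. We obtain a $3$-atlas and a $5$-atlas of width $3(\ell+1)$. Proposition 1.2 gives the degree bound, and the designs are combined as in the proof of Theorem 0.2. ∎

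*Proof of Proposition 0.3.* Choose generators $g_1,\dots,g_r$ of $G$ with $r\le\lfloor\log n\rfloor$. Suppose that $D$ is a design of degree $r+2$.

The values of $D$ on the monomials $\prod_i x_{g_i,h_i}$ sum to $1$ as the $h_i$ vary. Fix one such monomial $\mu$ with $D(\mu)\ne0$, and put $y(g,h)=D(\mu x_{g,h})$. Summing over the possible images of $gg_i$, and then over those of $g$, gives
$$y(g,h)=D(\mu\,x_{g,h}\,x_{gg_i,hh_i})=y(gg_i,hh_i).$$
Moreover $y(1,h)=0$ for $h\ne1$, and $y(1,1)=D(\mu)$.

By induction on word length, each $g$ has exactly one image $\varphi(g)$ with $y(g,\varphi(g))\ne0$. We have $\varphi(1)=1$ and $\varphi(gg_i)=\varphi(g)h_i$, so $\varphi$ is a homomorphism. It is onto, because $\sum_g y(g,h)=D(\mu)\ne0$ for every $h$. Hence it is an isomorphism, which is a contradiction.

Over a field, the absence of a design means that $1$ is a linear combination of monomial multiples, of degree at most $r+2$, of members of $\operatorname{Iso}(G,H)$. This gives a refutation with at most $(n^2+1)^{r+2}$ distinct monomials. ∎

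**Remark 3.3.** The groups of Theorem 0.2 are not nilpotent. We make no claim about the Diophantine test restricted to $p$-groups, or about the polynomial calculus for $p$-groups in characteristic $p$.

## References

[AF] A. Atserias and J. Fijalkow, *Definable ellipsoid method, sums-of-squares proofs, and the graph isomorphism problem*, arXiv:1802.02388.

[ASS] I. Assem, D. Simson, and A. Skowroński, *Elements of the representation theory of associative algebras*, vol. 1, Cambridge Univ. Press, 2006.

[BCPS] R. A. Bailey, P. J. Cameron, C. E. Praeger, and C. Schneider, *The geometry of diagonal groups*, Trans. Amer. Math. Soc. **375** (2022).

[BG] C. Berkholz and M. Grohe, *Linear Diophantine equations, group CSPs, and graph isomorphism*, Proc. SODA 2017; arXiv:1607.04287.

[BGIP] S. Buss, D. Grigoriev, R. Impagliazzo, and T. Pitassi, *Linear gaps between degrees for the polynomial calculus modulo distinct primes*, J. Comput. System Sci. **62** (2001), 267–289.

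[BS] J. Brachter and P. Schweitzer, *On the Weisfeiler–Leman dimension of finite groups*, Proc. LICS 2020.

[CEI] M. Clegg, J. Edmonds, and R. Impagliazzo, *Using the Groebner basis algorithm to find proofs of unsatisfiability*, Proc. STOC 1996.

[G] D. Grigoriev, *Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity*, Theoret. Comput. Sci. **259** (2001), 613–622.

[GGPS] N. Galesi, J. A. Grochow, T. Pitassi, and A. She, *On the algebraic proof complexity of Tensor Isomorphism*, arXiv:2305.19320.

[M] G. L. Miller, *On the $n^{\log n}$ isomorphism technique*, Proc. STOC 1978.

[MP] J. Martino and S. Priddy, *A classification of the stable type of $BG$*, Bull. Amer. Math. Soc. **27** (1992), 165–170.

[R] M. Reineke, *Dimension expanders via quiver representations*, arXiv:2202.07334.

[W1] *A tight dimension bound for counting Weisfeiler–Leman on finite groups*, preprint, arXiv:2612.27922.

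[W2] *The Weisfeiler–Leman dimension of strongly regular graphs*, preprint, arXiv:2612.29404.
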